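# Macroscopic fluctuation theory holds almost surely in interacting noisy quantum chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Averaging a noisy quantum exclusion process over its noise gives a classical lattice gas. We prove that a *single* realization of the noise already has the classical large deviations, in the presence of interactions. For Haar random charge-conserving circuits, and for the quantum symmetric simple exclusion process with density interactions, quenched and annealed generating functions agree up to a power-saving error, uniformly in the initial state and the system size. For density-dependent hopping, with no gradient condition, classical lower bounds obtained by a weakly asymmetric change of measure hold for almost every realization. Combined with the classical theory, this shows that Born probabilities of macroscopic histories are governed by the action of macroscopic fluctuation theory.

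## 1. Introduction

Bernard [1] constructs the quantum symmetric simple exclusion process (QSSEP) in the continuum as a step toward a larger question, posed in [2]: does macroscopic fluctuation theory (MFT) extend to noisy quantum systems, in particular interacting ones?

For transport, the difficulty is that the noise average is classical but need not be typical. An exponentially small averaged probability could be carried entirely by rare realizations. This happens in a circuit of random swap and identity gates, which has the same averaged transport as the Haar circuit but maps each configuration to a single configuration.

The best previous results known to me are the following.

* **Free systems, stationary regime.** Self-averaging of density and current statistics was derived, at a physical level of rigour, in [3, 4, 5].
* **Free systems, transient regime.** McCulloch [6] obtained almost-sure classical charge-transfer statistics and entanglement growth for QSSEP from diagonal product states. The argument uses free-fermion determinants and assumes that no competing MFT saddle dominates. Correlated and non-Gaussian initial states are left open.
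* **Interacting circuits.** McCulloch, De Nardis, Gopalakrishnan and Vasseur [7] predicted that an individual Haar charge-conserving circuit has the counting statistics of the exclusion process. Their evidence is a replica expansion at large local dimension, together with numerics.
* **Interacting exclusion processes.** Bernard, Hübner and Scopa [8] introduced the interacting process IQSEP. They related its averaged dynamics to MFT and studied higher replicas under a factorization ansatz.

We prove typicality for these interacting models without Gaussianity, integrability, or any saddle-point or factorization assumption.

### Models

There are $L\ge4$ qubits, with occupation basis $\eta\in\{0,1\}^L$. Functions of $\eta$ are identified with diagonal operators. For an edge $e=(x,x+1)$, let $\eta^e$ be $\eta$ with the two occupations exchanged, and put
$$\nabla_ef(\eta)=f(\eta^e)-f(\eta),\qquad j_e=\sigma^+_{x+1}\sigma^-_x .$$

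**Model B (Brownian hopping).** On a segment or a ring, state vectors solve the Itô equation
$$d\chi=-i\sum_e(J_e\,dW_e+J_e^*\,d\overline W_e)\chi-\Big(iH+\tfrac12\sum_e(J_e^*J_e+J_eJ_e^*)\Big)\chi\,dt,\qquad J_e=\sqrt{r_e}\,j_e. \tag{1}$$
The $W_e$ are independent complex Brownian motions with $dW_e\,d\overline W_e=dt$. The rates $r_e>0$ are the translates of one local function, and $r_e$ does not depend on the two sites of $e$. The Hamiltonian $H=\sum_xH_x$ is diagonal, with terms of bounded size and range.

By the Jordan–Wigner transformation, applied in each parity sector, $r\equiv1$, $H=0$ is QSSEP. General $r$ gives the finite-range IQSEP with positive amplitudes.

For $r\equiv1$ on a segment we also allow unit-rate **reservoirs**. These are Lindblad operators $\sqrt{\alpha_x}\,\sigma_x^+$ and $\sqrt{1-\alpha_x}\,\sigma_x^-$ at $x=1,L$.

**Model C (Haar circuit).** On a segment, layers of independent gates act alternately on even and odd edges. Each gate is Haar distributed among the two-qubit unitaries that conserve particle number. Time counts layers. Within a layer we apply the gates from left to right.

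Let $\rho_t$ be the state at time $t$ for a given noise, and let $\mathbb P,\mathbb E$ refer to the noise. Direct computation gives, for every initial state and every function $f$,
$$\mathbb E\operatorname{tr}(\rho_tf)=\operatorname{tr}(\rho_0P_tf), \tag{2}$$
where $P_t$ is a classical Markov evolution. In Model B its generator is $\mathcal L=\sum_er_e\nabla_e$, and a reservoir resamples its site from Bernoulli$(\alpha_x)$ at rate one. In Model C each gate becomes a swap with probability $1/2$.

### Results

Set $m_e=\max_\eta|\nabla_eF(\eta)|$ and $\|F\|_{BV}=\sum_em_e$. With reservoirs, the sum includes the virtual edges $(0,1)$ and $(L,L+1)$, for which $\eta^e$ flips the end site.

This seminorm is bounded independently of $L$ when $F$ is the charge in an interval. It is also bounded when $F$ is $L$ times a Lipschitz function of finitely many smooth averages of the density.

**Theorem 1 (quenched equals annealed).** *Consider Model C, or Model B with $r\equiv1$, any $H$, and any of the boundary conditions above. Let $T\ge1$, $N=\min(L,\sqrt T)$, $\|F\|_{BV}\le M$, and $Z=\operatorname{tr}(\rho_Te^F)$. For every $k\in\mathbb R$,*
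$$\Big|\log\mathbb E\big[(Z/\mathbb EZ)^k\big]\Big|\le C\,\frac TN\,N^{-1/48}.$$
*The constant depends only on $k$, $M$ and the local bounds on $H$. In particular it does not depend on $L$, $T$ or the initial state.*

For $T\le L^2$, the large deviation scale is $\sqrt T$, while the error is $T^{1/2-1/96}$. Since $k$ is arbitrary, deviations of $\log Z$ of order $\sqrt T$ are superexponentially unlikely.

For general rates we work on the ring. A **$K$-weak tilt** is a family of functions $w_e(t,\eta)$, measurable in $t$, such that

* $|w_e|\le K/L$ and $w_e(t,\eta^e)=-w_e(t,\eta)$;
* $w_e$ depends only on sites within distance $K$ of $e$.

Let $\mathbf P^w_\eta$ be the law on $[0,T]$ of the classical process with rates $r_ee^{w_e}$ started from $\eta$. Write $\operatorname{Ent}$ for relative entropy.

**Theorem 2 (quenched change of measure).** *Consider Model B on the ring, with arbitrary $r$ and $H$, and fix $K,\delta>0$. For all sufficiently large $L$ the following holds. Let $T\le KL^2$, $\|F\|_{BV}\le K$ and $|F|\le KL$. Let $w$ be a $K$-weak tilt, and put*
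$$G_0(\eta)=\mathbf E^w_\eta F(\eta_T)-\operatorname{Ent}(\mathbf P^w_\eta\,|\,\mathbf P^0_\eta).$$
*Then, for every initial state,*
$$\mathbb P\Big(\operatorname{tr}(\rho_Te^F)\le e^{-\delta L}\operatorname{tr}(\rho_0e^{G_0})\Big)\le e^{-L^{1/4}}.$$

Section 5 deduces almost-sure counting statistics, QSSEP entanglement growth, steady-state typicality, and the large deviation principle for quantum histories.

The results concern one dimension and real counting fields. They do not give convergence of individual cumulants in interacting models, or the sharper error predicted in [7].

### The basic identity

For a positive function $h_t$, absolutely continuous in $t$, define
$$Z_t=\operatorname{tr}(\rho_th_t),\qquad \tilde\rho_t=h_t^{1/2}\rho_th_t^{1/2}/Z_t,\qquad \langle A\rangle=\operatorname{tr}(\tilde\rho_tA).$$
In Model B, Itô's formula gives
$$d\log Z_t=\Big(\big\langle h^{-1}(\partial_t+\mathcal L)h\big\rangle-\sum_e|b_e|^2\Big)dt+d\mathcal M_t,\qquad d[\mathcal M]_t=2\sum_e|b_e|^2dt, \tag{3}$$
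where $\mathcal M$ is a martingale and
$$b_e=Z_t^{-1}\operatorname{tr}(\rho_t[h_t,J_e])=\big\langle J_e\,2\sinh(\tfrac12\nabla_e\log h_t)\big\rangle.$$

The difference between quenched and annealed behaviour is the term $\sum_e|b_e|^2$, which measures coherence in the tilted state. A priori it is as large as the main term. We first bound coherences for the untilted dynamics, uniformly in the initial state. We then transfer this bound to the tilted state on short time windows.

We borrow three classical ideas: entropy production as a source of local equilibrium (Guo–Papanicolaou–Varadhan; see [10]), doubling of variables (Kruzhkov, Ishii–Lions), and sup-convolution from the theory of viscosity solutions.

## 2. Uniform decay of coherences

For a random state $\rho$, define
$$\kappa_e=\sup_{|f|\le1}\mathbb E|\operatorname{tr}(\rho j_ef)|^2.$$
The supremum is over deterministic functions of the entire configuration. Put
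$$\mu=\mathbb E[\rho\otimes\rho],\qquad X_e=e^{i\pi(j_e+j_e^*)/2},\qquad \delta_e(\mu)=\|\mu-X_e^{\otimes2}\mu X_e^{*\otimes2}\|_1 .$$

**Lemma 3.** *If $B$ is an interval of $\ell\ge2$ sites containing $e$, then*
$$\kappa_e\le\frac2{\ell-1}+\ell^2\max_{e'\subset B}\delta_{e'}(\mu).$$

*Proof.* Let $c_x$, $x\in B$, be the Jordan–Wigner fermions of $B$, and set $R_{xy}=c_x^*c_y\otimes c_y^*c_x$ for $x\ne y$. The expectation to be bounded has the form $\operatorname{tr}(\mu R_{xy}\Phi)$, where $\Phi$ is a function of the double configuration and $|\Phi|\le1$.

Conjugation by $X_{(x,x+1)}$ exchanges $c_x$ and $c_{x+1}$ up to phases. Represent each permutation of $B$ by a product of at most $\ell^2$ such unitaries, and average $\mu$ over the corresponding conjugations of both copies. The resulting state $\bar\mu$ satisfies $\|\bar\mu-\mu\|_1\le\ell^2\max\delta_{e'}$. It is still a mixture of tensor squares, so $\bar\mu(R_{xy})\ge0$.

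The phases cancel in $R_{xy}$. Hence, for a double configuration $\zeta$, the number $\bar\mu(R_{xy}1_\zeta)$ is invariant under simultaneous permutation of $x$, $y$ and $\zeta$. It vanishes unless $\zeta_x=(0,1)$ and $\zeta_y=(1,0)$. It is constant among such $\zeta$ in one orbit $O$ of the permutations of $B$. Therefore
$$|\bar\mu(R_{xy}\Phi)|\le\sum_O|t_O|,\qquad t_O=\bar\mu(R_{xy}1_O)=\frac{\bar\mu(R1_O)}{\ell(\ell-1)},\qquad R=\sum_{x\ne y}R_{xy}.$$
The operator $R$ is self-adjoint and commutes with each $1_O$.

Multiply the fermions of the second copy by the parity of the first copy, so that the two families $c_x,c'_x$ anticommute. With $\Theta_x=c_x^*c_x'$ we have $R_{xy}=-\Theta_x\Theta_y^*$. Thus
$$R=\sum_x\Theta_x\Theta_x^*-\Big(\sum_x\Theta_x\Big)\Big(\sum_x\Theta_x\Big)^*\le\ell .$$
It follows that $t_O\le\bar\mu(1_O)/(\ell-1)$. Since $\sum_Ot_O=\bar\mu(R_{xy})\ge0$, we obtain $\sum_O|t_O|\le2/(\ell-1)$. ∎

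In Model B, let $\kappa_e(t)$ refer to $\rho_t$. In Model C, let it refer to the state just after the gate on $e$ in layer $t$, and set it to zero if there is no such gate. For Model C, time integrals mean sums. We write $e\in I$ if the left endpoint of $e$ lies in $I$.

**Lemma 4.** *In either model, for every initial state, every integer $\tau\ge2$ and every interval $I$ with $\tau^3\le|I|\le2\tau^3$,*
$$\sum_{e\in I}\int_0^\tau\kappa_e(t)\,dt\le C|I|\,\tau^{7/8}.$$

*Proof.* By continuity we may assume that the initial state has full rank. Consider the conditional von Neumann entropy
$$S_I(\mu)=S(\mu)-S(\mu_{I^c}),$$
where each site carries both copies. We use the following standard consequences of strong subadditivity and the Araki–Lieb inequality.

* $S_I$ is concave, and $|S_I|\le|I|\log4$.
* A channel acting outside $I$ does not decrease $S_I$.
* A channel acting on boundedly many sites changes $S_I$ by at most a constant.

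*Model B.* The state $\mu_t=\mathbb E\rho_t^{\otimes2}$ solves a Lindblad equation with bounded local terms. Boundedly many of these terms $\mathcal K$ straddle the boundary of $I$ or belong to reservoirs. Replace each of them by $\tau^2(e^{\mathcal K/\tau^2}-1)$. By Duhamel's formula, this changes $\mu_t$ by at most $C/\tau$ in trace norm for $t\le\tau$.

In the modified equation, each replaced term decreases $S_I$ at rate at most $C\tau^2$, by concavity. Terms outside $I$ do not decrease it, and Hamiltonian terms inside $I$ preserve it.

An edge term inside $I$ equals $-\frac14\sum_{i=1,2}[\hat A_i,[\hat A_i,\cdot\,]]$, where
$$A_1=J_e+J_e^*,\qquad A_2=i(J_e-J_e^*),\qquad \hat A=A\otimes1+1\otimes A.$$
Diagonalize $\mu$ and use $(a-b)(\log a-\log b)\ge4(\sqrt a-\sqrt b)^2$. This shows that the term increases $S_I$ at rate at least $\sum_i\|[\hat A_i,\sqrt\mu]\|_2^2$.

Iterated commutators of $A_1,A_2$ produce $r_e^{n+1/2}(j_e+j_e^*)$ for every $n\ge0$. Since $r_e$ takes finitely many positive values, $A_0=j_e+j_e^*$ is a fixed linear combination of these operators. The map $A\mapsto\hat A$ preserves commutators. Hence the Leibniz rule gives
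$$\delta_e(\mu)\le2\|[X_e^{\otimes2},\sqrt\mu]\|_2\le\pi\|[\hat A_0,\sqrt\mu]\|_2\le C\sum_{i=1,2}\|[\hat A_i,\sqrt\mu]\|_2 .$$

Integrating the entropy balance, we get $\sum_e\int_0^\tau\delta_e^2\,dt\le C(|I|+\tau^3)$ for the modified state, where the sum is over edge terms inside $I$. By Cauchy–Schwarz and the Duhamel bound, the original state satisfies
$$\sum_e\int_0^\tau\delta_e\,dt\le C|I|\tau^{1/2}.$$

*Model C.* Let $\mu_n$ be the two-copy state after the $n$th gate, and put $d_n=\|\mu_n-\mu_{n-1}\|_1$. Haar averaging is a trace-preserving conditional expectation, so its entropy increase equals the relative entropy of $\mu_{n-1}$ with respect to $\mu_n$. By Pinsker's inequality, a gate inside $I$ increases $S_I$ by at least $d_n^2/2$. At most $2\tau$ gates straddle the boundary. Thus $\sum d_n\le C|I|\tau^{1/2}$, where the sum is over gates inside $I$.

Fix a layer other than the first, and a block $B$ in the interior of $I$. For $e'\subset B$, the quantity $\delta_{e'}$ vanishes just after the gate on $e'$, if $e'$ belongs to this layer. Otherwise it vanishes just before the first gate of this layer that meets $B$. Consequently, just after any gate of the layer inside $B$, we have $\max_{e'\subset B}\delta_{e'}\le2\sum d_n$, with the sum over the gates of the layer that meet $B$.

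*Conclusion.* In both models, apply Lemma 3 to the block of length $\ell$ starting at $e$. Use $\kappa_e\le1$ near the ends of $I$ and in the first circuit layer. This gives
$$\sum_{e\in I}\int_0^\tau\kappa_e\,dt\le C\big(|I|\tau/\ell+\ell^3|I|\tau^{1/2}+\ell\tau+|I|\big).$$
Take $\ell=\lceil\tau^{1/8}\rceil+1$. ∎

## 3. Proof of Theorem 1

Let $h_t(\eta)=\mathbf E[e^{F(\eta_T)}\mid\eta_t=\eta]$ for the classical process. By (2), $Z_t$ is a martingale from $Z_0=\mathbb EZ$ to $Z_T=Z$. Write $s=T-t$ and $N_s=\min(L,\sqrt{1+s})$.

### A gradient estimate

**Lemma 5.** *For all $\eta$ and all edges, including virtual ones,*
$$\frac{h_t(\eta^e)}{h_t(\eta)}\le1+\bar a_e(t),\qquad \bar a_e(t):=\frac C{N_s}\sum_{e'}m_{e'}\,e^{-\operatorname{dist}(e,e')/N_s}.$$
*In Model C this also holds between the gates of a layer.*

*Proof.* An arc $\gamma$ is a sequence of consecutive edges with distinct endpoints, not both virtual. Let $\eta^\gamma$ exchange the occupations at its endpoints. If one endpoint is virtual, let it flip the other one instead. For nonnegative weights $a_e$, write $a(\gamma)=\sum_{e\in\gamma}a_e$, and consider the property
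$$h(\eta^\gamma)\le(1+a(\gamma))\,h(\eta)\quad\text{for all }\eta,\gamma. \tag{4}$$
One can pass from $\eta$ to $\eta^\gamma$ using each edge of $\gamma$ at most once, by shifting the intervening particles in turn. Hence $h_T=e^F$ satisfies (4) with $a_e=e^Mm_e$.

Let $0\le p\le1/2$ and $h'(\eta)=(1-p)h(\eta)+ph(\eta^e)$. We claim that (4) passes to $h'$, with the weights
$$a'_e=(1-2p)a_e,\qquad a'_{e\pm1}=a_{e\pm1}+pa_e$$
and all other weights unchanged. Assume $\eta^\gamma\ne\eta$. There are three cases.

1. *The edge $e$ contains no endpoint of $\gamma$.* The two operations commute, and $a'(\gamma)=a(\gamma)$.
2. *It contains exactly one endpoint.* Move that endpoint across $e$ to obtain an arc $\gamma'$. Exactly one of $\eta,\eta^\gamma$ is fixed by the swap at $e$. Accordingly, $h'(\eta^\gamma)/h'(\eta)$ is at most the arithmetic or the harmonic mean of $1+a(\gamma)$ and $1+a(\gamma')$, with weights $1-p$ and $p$. The arithmetic mean is the larger one, and it equals $1+a'(\gamma)$.
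3. *It contains both endpoints.* A ratio $y$ becomes $((1-p)y+p)/(1-p+py)$. This is at most $1+(1-2p)(y-1)_+\le1+a'(\gamma)$.

Resampling site $1$ with probability $p$ is a swap with an extra site $0$, on which $h$ does not depend, followed by averaging over $\eta_0$. Cases 1 and 2 apply, and flipping site $0$ has ratio one. They give (4) with $a'_{(0,1)}=(1-p)a_{(0,1)}$ and $a'_{(1,2)}=a_{(1,2)}+pa_{(0,1)}$. The other reservoir is symmetric.

In Model C, the weights therefore evolve as simple random walk on the edges. In Model B, the Trotter formula gives continuous-time simple random walk. The walk is periodic on the ring, absorbed on the closed segment, and reflected when there are reservoirs. The lemma follows from the method of images and the standard bound $C(1+s)^{-1/2}e^{-|x|/\sqrt{1+s}}$ for the kernel on $\mathbb Z$. Within a circuit layer, each weight is at most the sum of its values before and after the layer. ∎

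In particular, $\sum_e\bar a_e(t)^2\le C/N_s$.

### The quadratic variation

Let $\mathcal Q$ be the predictable quadratic variation of $\int dZ_t/Z_{t-}$. In Model B, (3) gives
$$d\mathcal Q=2\sum_e|\operatorname{tr}(\tilde\rho_tj_ef_{e,t})|^2dt$$
with deterministic functions $|f_{e,t}|\le\bar a_e(t)$.

In Model C, let the $n$th gate $g$ act on $e=(x,x+1)$. Then $h_{n-1}$ commutes with $g$, and
$$h_n=h_{n-1}\big(1+f\,(\eta_x-\eta_{x+1})\big),$$
where $f$ depends only on the other sites and $|f|\le\bar a_e/(2+\bar a_e)$. Hence
$$Z_n/Z_{n-1}-1=\operatorname{tr}\big(g\tilde\rho_{n-1}g^*f\,(\eta_x-\eta_{x+1})\big).$$
By Haar invariance, replacing $\eta_x-\eta_{x+1}$ by $j_e+j_e^*$ does not change the conditional law. So the increment of $\mathcal Q$ is at most
$$4\,\mathbb E\big[|\operatorname{tr}(g\tilde\rho_{n-1}g^*j_ef)|^2\,\big|\,\text{past}\big].$$

The ratios $Z_n/Z_{n-1}$ are bounded away from $0$ and $\infty$. By Itô's or Taylor's formula, $(Z_t/Z_0)^{2k}e^{-C_k\mathcal Q_t}$ is a supermartingale in both models, for a suitable $C_k$. Cauchy–Schwarz then gives
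$$\mathbb E(Z_T/Z_0)^k\le\big(\mathbb Ee^{C_k\mathcal Q_T}\big)^{1/2}. \tag{5}$$

Deterministically, $\mathcal Q$ grows at rate at most $C/N_s$, and $\int_0^TN_s^{-1}ds\le CT/N$. We may therefore assume that $N$ is large. The times with $s\le2N$ contribute at most $C\sqrt N\le CTN^{-3/2}$. Cover the remaining times by consecutive windows of length $\tau=\lfloor N^{1/6}\rfloor$. On these windows $N_s\ge\tau^3$.

### One window

Condition on the past at the start $t_0$ of a window, and let $\psi$ purify $\tilde\rho_{t_0}$. Let $U_t$ be the evolution from $t_0$ to $t$, or its Stinespring isometry if there are reservoirs. Put
$$\chi_t=U_t\psi,\qquad \psi_t=h_t^{1/2}U_th_{t_0}^{-1/2}\psi .$$
The reduced state $\sigma_t$ of $\chi_t$ follows the untilted dynamics. The reduced state of $\psi_t/\|\psi_t\|$ is $\tilde\rho_t$. By (2),
$$\mathbb E\|\psi_t\|^2=1,\qquad \mathbb E\langle\chi_t,\psi_t\rangle=\mathbf E\sqrt{h_t(\eta_t)/h_{t_0}(\eta_{t_0})},$$
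where the classical process starts from the diagonal of $\tilde\rho_{t_0}$.

Lemma 5 gives $(\partial_t+\mathcal L)\sqrt h\ge-C\sqrt h\sum_e\bar a_e^2$ in Model B. In Model C, the average of $\sqrt{h_n}$ over one classical gate is at least $(1-C\bar a_e^2)\sqrt{h_{n-1}}$. In both cases $\mathbb E\|\psi_t-\chi_t\|^2\le C\tau/N_s$, and therefore
$$\mathbb E\|\tilde\rho_t-\sigma_t\|_1^2\le C\tau/N_s\le C\tau^{-2}. \tag{6}$$

Partition the sites into intervals $I$ as in Lemma 4. Since $|I|\le2N_s$, the explicit form of $\bar a$ gives
$$\sum_I|I|\sup_{e\in I,\ t\in\text{window}}\bar a_e(t)^2\le C/N_s .$$
Apply Lemma 4 to $\sigma_t$ and use (6). The increment $\Delta\mathcal Q$ over the window satisfies
$$\mathbb E[\Delta\mathcal Q\mid\text{past}]\le C\tau^{7/8}/N_s .$$
Also $0\le\Delta\mathcal Q\le C$. Hence $\mathbb E[e^{C_k\Delta\mathcal Q}\mid\text{past}]\le\exp(C_k'\tau^{7/8}/N_s)$.

Multiplying over the windows and using (5), we obtain
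$$\log\mathbb E(Z_T/Z_0)^k\le C\tau^{-1/8}\,T/N.$$
This is the required upper bound. The lower bound follows from $\mathbb E(Z_T/Z_0)^k\,\mathbb E(Z_T/Z_0)^{-k}\ge1$. ∎

## 4. Proof of Theorem 2

For general rates we have no analogue of Lemma 5. Instead we show that large gradients produce a surplus drift in (3), and that this surplus pays for any failure of local equilibrium. Constants may depend on $K$ and the model, and $L$ is large.

### Step 1. Regularizing the classical value function

Put $c_e=r_e(w_ee^{w_e}-e^{w_e}+1)\ge0$ and
$$G_t(\eta)=\mathbf E^w\Big[F(\eta_T)-\int_t^T\sum_ec_e(t',\eta_{t'})\,dt'\ \Big|\ \eta_t=\eta\Big].$$
The entropy formula for jump processes shows that $G_0$ is the function in the theorem. Moreover $|G|\le CL$, and
$$\partial_tG+\sum_e(r_ee^{w_e}\nabla_eG-c_e)=0 .$$

For configurations with equal particle number, define
$$d(\eta,\xi)=\min\Big\{\sum_e|D_e|:\ D_e\in\mathbb Z,\ D_{(x,x+1)}-D_{(x-1,x)}=\eta_x-\xi_x\Big\}.$$
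A swap in either argument changes $d$ by at most one. Let $n$ be the number of swaps of $\eta$ that decrease $d$. We claim that
$$\#\{x:\eta_x\ne\xi_x\}\le2n\sqrt{d(\eta,\xi)}. \tag{7}$$

An optimal $D$ vanishes somewhere and has steps of size at most one, so $\max|D|\le\sqrt d$. The left side of (7) is the total variation of $|D|$. It is therefore at most $2\sqrt d$ times the number of plateaus at which $|D|$ has a local maximum.

Such a plateau with $D>0$ begins at a site where $\eta=1$ and ends at a site where $\eta=0$. It thus contains an edge on which $\eta$ reads $10$, and swapping this edge decreases $d$. The case $D<0$ is symmetric. This proves (7). It also shows that $\eta$ can be turned into $\xi$ by $d$ swaps.

Set $\Lambda=\frac43\log L$ and
$$u_t(\eta)=\max_\xi\,[G_t(\xi)-\Lambda d(\eta,\xi)],\qquad \varphi_e=\nabla_eu,\qquad \mathfrak n=\#\{e:\varphi_e=\Lambda\}.$$
Then $|\varphi_e|\le\Lambda$ and $u_0\ge G_0$. Also $u_T=F$, because $\Lambda\ge K$. We claim that, for almost every $t$,
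$$\partial_tu+\sum_e(r_ee^{w_e}\varphi_e-c_e)\ge-C\Lambda\sqrt L\;\mathfrak n. \tag{8}$$

Let $\xi$ be a maximizer for $\eta$. Then $d(\eta,\xi)\le CL$ and $\nabla_eG(\xi)\le\Lambda$. Wherever both derivatives exist, $\partial_tu(\eta)=\partial_tG(\xi)$. Compare the left side of (8) with the equation for $G$ at $\xi$.

If $\eta$ and $\xi$ agree on a sufficiently large fixed neighbourhood of $e$, the coefficients agree and $d(\eta^e,\xi^e)=d(\eta,\xi)$. Hence $\varphi_e(\eta)\ge\nabla_eG(\xi)$ for such edges. Each other edge costs at most $C\Lambda$, and by (7) there are at most $Cn\sqrt L$ of them. Finally, every swap that decreases $d$ has $\varphi_e=\Lambda$, so $n\le\mathfrak n$. This proves (8).

### Step 2. The surplus drift

Use (3) with $h=e^u$. It suffices to prove $\log(Z_T/Z_0)>-\delta L$ with the stated probability. Define
$$\theta_e=\varphi_e-w_e,\qquad \mathcal D_e=\big\langle r_e(e^{\theta_e}-1-\theta_e)\big\rangle,\qquad \gamma_e=\big\langle J_e\,2\sinh(w_e/2)\big\rangle,$$
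and put $\mathcal D=\sum_e\mathcal D_e$ and $\Gamma=\sum_e|\gamma_e|^2$. Note that $|\gamma_e|\le C/L$ and $\Gamma\le C/L$.

By (8),
$$V:=e^{-u}(\partial_t+\mathcal L)e^u\ge\sum_er_ee^{w_e}(e^{\theta_e}-1-\theta_e)-C\Lambda\sqrt L\,\mathfrak n .$$
Since $\langle\mathfrak n\rangle\le CL^{-4/3}\mathcal D$, it follows that
$$Y:=\langle V\rangle+L^{-3/4}\mathcal D\ \ge\ \mathcal D. \tag{9}$$

Fix $e$, and group the configurations that are moved by $e$ into pairs $\{\eta,\eta^e\}$. Write the two diagonal weights of $\tilde\rho_t$ as $qx$ and $q(1-x)$. With $\theta=\theta_e(\eta)=-\theta_e(\eta^e)$, put
$$A=e^\theta-1-\theta,\qquad B=e^{-\theta}-1+\theta,$$
so that $A+B=4\sinh^2(\theta/2)$. Summing over pairs, $\mathcal D_e=\sum qr_e(xA+(1-x)B)$. Define
$$\mathcal E_e=\sum qr_e\big(x^2A+(1-x)^2B\big),\qquad \beta_e=\sum q\sqrt{r_e(A+B)x(1-x)}.$$
Then
$$\beta_e^2\le\mathcal D_e-\mathcal E_e,\qquad \beta_e\le C(\sqrt{\mathcal E_e}+\mathcal D_e),\qquad \mathcal D_e\le CL^{2/3}\mathcal E_e. \tag{10}$$

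The first inequality is Cauchy–Schwarz, since $\sum q\le1$. For the others, assume by symmetry that $\theta\ge0$. Then $B\le A\le e^\theta B$, and $E:=x^2A+(1-x)^2B\ge B/2$.

If $\theta\le1$, then $A+B\le CE$. If $\theta>1$, then
$$\sqrt{(A+B)x(1-x)}\le xA+1-x\le C\big(xA+(1-x)B\big).$$
These two bounds give the second inequality. The third follows from $B\le2E$, from $3E\ge x^2A+B\ge2e^{-\theta/2}xA$, and from $\theta\le\Lambda+1$.

Next, the addition formula gives
$$|\sinh(\varphi_e/2)-\sinh(w_e/2)|\le(1+C/L)\,|\sinh(\theta_e/2)|.$$
Positivity of $\tilde\rho_t$ bounds its off-diagonal entry in each pair by $q\sqrt{x(1-x)}$. Hence $|b_e|\le(1+C/L)\beta_e+|\gamma_e|$. Squaring, and using the first two inequalities of (10), we get
$$\sum_e|b_e|^2\le(1+C/L)\mathcal D-\tfrac34\sum_e\mathcal E_e+C\Gamma .$$

By (9) and the third inequality of (10), the drift in (3) is at least
$$Y-\mathcal D+\tfrac12\sum_e\mathcal E_e-C\Gamma\ \ge\ 2cL^{-2/3}Y-C\Gamma$$
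for some $c>0$. Also $d[\mathcal M]\le C(Y+\Gamma)\,dt$.

Apply the exponential martingale inequality $\mathbb P(\mathcal M_T+\frac k2[\mathcal M]_T\le-y)\le e^{-ky}$, with $y=\delta L/3$ and $k$ a small multiple of $L^{-2/3}$. Outside an event of probability $e^{-c'\delta L^{1/3}}$,
$$\log(Z_T/Z_0)\ge\int_0^T\big(cL^{-2/3}Y-C_1\Gamma\big)dt-\delta L/3. \tag{11}$$

### Step 3. Local equilibrium when the surplus is small

Fix an integer $\tau$. Consider a window of length $\tau$, relabel it as $[0,\tau]$, and condition on its past. Suppose that
$$\mathbb P\Big(\int_0^\tau Y\,dt>L^{-1/4}\Big)\le L^{-1/24}. \tag{12}$$
We show that, for large $L$,
$$\mathbb E\int_0^\tau\Gamma\,dt\le C\tau^{7/8}/L, \tag{13}$$
with $C$ independent of $\tau$. All limits in this step are as $L\to\infty$, uniformly in the window and its past.

Let $\psi$ purify $\tilde\rho_0$, and put $\chi_t=U_t\psi$ and $\psi_t=e^{u_t/2}U_te^{-u_0/2}\psi$. We compare these two vectors through a third one. Define
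$$v=e^{-u/2}(\partial_t+\mathcal L)e^{u/2}.$$
By (8),
$$v\ge\sum_er_e\big(e^{\varphi_e/2}-1-e^{w_e}\varphi_e/2\big)-C\Lambda\sqrt L\,\mathfrak n\ge-C/L.$$
Indeed, each summand is at least $-Cw_e^2$, and each summand with $\varphi_e=\Lambda$ is at least a constant times $L^{2/3}$.

Let $\chi_t^\flat$ start from $\psi$ and solve (1) with the additional drift $-v_t\chi_t^\flat\,dt$. Then $\|\chi_t^\flat\|\le e^{C\tau/L}$.

*Comparison of $\chi^\flat_t$ with $\psi_t$.* By Itô's formula and the choice of $v$, the overlap $z_t=\langle\chi_t^\flat,\psi_t\rangle$ is a martingale with $z_0=1$. Since $[J_e,e^{u/2}]e^{-u/2}=J_e(1-e^{\varphi_e/2})$, and likewise for $J_e^*$, its quadratic variation grows at rate at most
$$\|\chi_t^\flat\|^2\|\psi_t\|^2\sum_e\big\langle r_e(e^{\varphi_e/2}-1)^2\big\rangle\le C\|\psi_t\|^2(Y+1/L).$$
Here we used (9) and $(e^{\theta/2}-1)^2\le e^\theta-1-\theta$.

We have $\|\psi_t\|^2=Z_t/Z_0$ and $\langle V\rangle\le Y$. By (3), (12) and the bound on $[\mathcal M]$, it follows that $\sup_t\|\psi_t\|\le1+o(1)$ with probability tending to one. Hence $\sup_t|z_t-1|\to0$ in probability. Together with the two norm bounds, this gives
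$$\sup_t\|\psi_t-\chi_t^\flat\|\to0,\qquad \sup_t\big|\|\chi_t^\flat\|-1\big|\to0\qquad\text{in probability}. \tag{14}$$

*Comparison of $\chi^\flat_t$ with $\chi_t$.* Run the untilted classical process from the diagonal of $\tilde\rho_0$, and let $y_t=\exp(-\int_0^tv_{t'}(\eta_{t'})\,dt')$. The averaged equations close on diagonal observables, as in (2). The Feynman–Kac formula therefore gives
$$\mathbb E\langle\chi_t,\chi_t^\flat\rangle=\mathbf Ey_t,\qquad \mathbb E\|\chi_t^\flat\|^2=\mathbf Ey_t^2.$$
Since $0\le y_t\le1+o(1)$, (14) yields
$$\mathbb E\|\chi_t-\chi_t^\flat\|^2=\mathbf E(1-y_t)^2\le1-\mathbf Ey_t^2+o(1)=o(1).$$

Thus $\sup_t\mathbb E\|\tilde\rho_t-\sigma_t\|_1^2\to0$, where $\sigma_t$ is the untilted evolution of $\tilde\rho_0$. Now $\gamma_e=\operatorname{tr}(\tilde\rho_tj_ef)$ with a deterministic function $|f|\le C/L$. Lemma 4, summed over a partition of the ring, proves (13).

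### Step 4. Summing the windows

For the $i$th window, put
$$\Xi_i=C_1\int\Gamma\,dt-cL^{-2/3}\min\Big(\int Y\,dt,\ L^{-1/4}\Big).$$
For large $L$ we have $|\Xi_i|\le CL^{-11/12}$.

If (12) holds, then $\mathbb E[\Xi_i\mid\text{past}]\le C\tau^{7/8}/L$ by (13). If it fails, then
$$\mathbb E[\Xi_i\mid\text{past}]\le C\tau/L-cL^{-23/24}<0.$$

There are at most $KL^2/\tau$ windows, so the conditional means sum to at most $C\tau^{-1/8}L$. Choose $\tau$ so that this is at most $\delta L/4$. Azuma's inequality gives $\sum_i\Xi_i\le\delta L/2$, except with probability $\exp(-c'\delta^2L^{11/6})$. An incomplete last window costs at most $C\tau/L$. Inserting these bounds into (11) proves the theorem. ∎

## 5. Consequences

The almost-sure statements below follow from the Borel–Cantelli lemma. They therefore hold under any coupling of the systems of different sizes.

### Counting statistics and entanglement

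On the closed segment, let $Q$ be the charge in the right half, and let $\rho_0$ commute with $Q$. Measuring $Q$ at times $0$ and $T$ gives the cumulant generating function
$$\Psi_T(\lambda)=\log\operatorname{tr}\big(e^{\lambda Q}U_Te^{-\lambda Q}\rho_0U_T^*\big).$$
Let $\Psi_T^{\rm cl}$ be the corresponding function for the classical exclusion process. For Model C this is the discrete-time brickwork process.

**Corollary 6.** *For the models of Theorem 1, any $L=L(T)\ge\sqrt T$, any such initial states and any real $\lambda$, almost surely along integer $T$,*
$$\Psi_T(\lambda)=\Psi_T^{\rm cl}(\lambda)+O(T^{1/2-1/96}).$$

*Proof.* Apply Theorem 1 with $k=\pm1$, $F=\lambda Q$, and initial state proportional to $e^{-\lambda Q}\rho_0$. Then use Markov's inequality. ∎

For Model C, this proves the leading-order agreement between individual circuits and the exclusion process predicted in [7], for real counting fields.

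For Model B, take $L/T\to\infty$, so that the ends of the segment are negligible for the classical process. Start from the product state with densities $\alpha$ on the left and $\alpha'$ on the right. Derrida and Gerschenfeld [12] computed $\lim\Psi_T^{\rm cl}/\sqrt T$ in this case. Their formula therefore holds almost surely, for every interaction $H$:
$$\frac{\Psi_T(\lambda)}{\sqrt T}\to\frac1\pi\int_{\mathbb R}\log(1+\omega e^{-k^2})\,dk,\qquad 1+\omega=\big(1+\alpha(e^\lambda-1)\big)\big(1+\alpha'(e^{-\lambda}-1)\big). \tag{15}$$

This also gives the domain-wall entanglement law of [6] without the saddle-point assumption. Let $\mathsf h$ be the binary entropy.

**Corollary 7.** *For QSSEP started from the domain wall $\alpha=1$, $\alpha'=0$, with $L/T\to\infty$, the entanglement entropy $S_T$ of the right half satisfies*
$$S_T/\sqrt T\to\frac1\pi\int_{\mathbb R}\mathsf h(e^{-k^2})\,dk\quad\text{in probability}.$$

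*Proof.* Let $\nu_i$ be the eigenvalues of the one-particle density matrix of the right half. The state is Gaussian, so $S_T=\sum\mathsf h(\nu_i)$ and $\Psi_T=\sum\log(1+\omega\nu_i)$.

By (15), the measures $T^{-1/2}\sum\nu_i\delta_{\nu_i}$ have bounded mass. The functions $\nu^{-1}\log(1+\omega\nu)$, for rational $\lambda$, determine finite measures on $[0,1]$. So these measures converge almost surely to the image of $\pi^{-1}e^{-k^2}dk$ under $k\mapsto e^{-k^2}$.

Small eigenvalues are negligible. Indeed, $\mathsf h(\nu)=o(\sqrt\nu)$ as $\nu\to0$, while concavity and the heat equation for the mean density give
$$\mathbb E\sum_i\sqrt{\nu_i}\le\sum_{x>L/2}\sqrt{\mathbf E\,\eta_x(T)}\le C\sqrt T.\qquad∎$$

### The nonequilibrium steady state

**Corollary 8.** *Consider Model B with $r\equiv1$, reservoirs and any $H$. Let $\mu^{\rm ss}_L$ be the classical stationary measure, and let $\|F\|_{BV}\le M$. Uniformly in the initial state and in $T\ge L^{2+1/100}$,*
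$$L^{-1}\big(\log\operatorname{tr}(\rho_Te^F)-\log\mu_L^{\rm ss}(e^F)\big)\to0\quad\text{in probability}.$$

A typical quantum steady state thus has the same density generating functional as the classical one, whose large deviations were found by Derrida, Lebowitz and Speer [13].

*Proof.* By conditioning on the past we may take $T=L^{2+1/100}$. The error in Theorem 1 is then $o(L)$, so it remains to compare two classical expectations. Normalize $F$ so that $|F|\le ML$.

Couple the process to a stationary one, using the same swaps and resamplings. The two differ only on the set $D$ of sites whose content has never been resampled. Their values of $F$ differ by at most $M|D|$.

Liggett's comparison with independent walks [14, Ch. VIII] gives
$$\mathbf P(S\subset D)\le\prod_{x\in S}\mathbf P(x\in D).$$
Each factor is at most $\sqrt L\,e^{-cT/L^2}$. Hence $\mathbf Ee^{q|D|}\to1$ for every fixed $q$. Hölder's inequality with exponent $1+\varepsilon$ now shows that the two classical logarithms differ by at most $C\varepsilon L+o(1)$. Let $\varepsilon\to0$. ∎

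### Macroscopic quantum histories

Consider Model B on the ring. Identify each configuration with its density profile on the unit circle, and give profiles the weak topology. The MFT action of a path $\varrho$ is
$$\mathcal I(\varrho)=\inf_{j:\ \partial_t\varrho+\partial_xj=0}\ \iint\frac{(j+\mathsf D(\varrho)\partial_x\varrho)^2}{4\,\mathsf D(\varrho)\,\varrho(1-\varrho)}\,dx\,dt ,$$
where $\mathsf D$ is the Green–Kubo diffusivity of the classical lattice gas. As usual, $\mathcal I=\infty$ outside the class of continuous paths of finite energy.

We use the classical theory in the following form, with time scaled by $L^2$.

* **(C1)** From any sequence of configurations with a limiting profile, the profiles at finitely many times satisfy the large deviation upper bound with speed $L$ and action $\mathcal I$.
* **(C2)** Let $\varrho$ have finite action on $[0,t]$, let $O$ be a neighbourhood of $\varrho_t$, and let $\varepsilon>0$. Then there are $K$ and $K$-weak tilts such that, for every sequence $\eta^L\to\varrho_0$,
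$$\limsup\mathbf P^w_{\eta^L}(\eta_{tL^2}\notin O)\le\varepsilon,\qquad \limsup L^{-1}\operatorname{Ent}(\mathbf P^w_{\eta^L}|\mathbf P^0_{\eta^L})\le\mathcal I(\varrho)+\varepsilon .$$

These are the two halves of the classical proof of the large deviation principle. Statement (C2) is the change-of-measure step in its lower bound. For $r\equiv1$, where $\mathsf D=1$, see Kipnis, Olla and Varadhan [9] and [10, Ch. 10]. For general rates, see Bertini, Faggionato and Gabrielli [11, Theorem 3.3 and its proof in §6]; there the tilt consists of a smooth field and a local corrector. Theorems 1 and 2 do not depend on these inputs.

Let the initial states be arbitrary, possibly entangled, but supported on configurations whose profiles converge uniformly to $\varrho_*$. Fix $0=t_0<t_1<\dots<t_m$ and sets of profiles $A_1,\dots,A_m$. At time $t_iL^2$, perform the projective measurement that asks whether the profile lies in $A_i$. For a fixed noise, let $p_L$ be the Born probability that all $m$ answers are yes.

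**Corollary 9 (almost-sure MFT).** *Given the classical statements (C1) and (C2), for almost every realization of the noise,*
$$-\inf_{\varrho_{t_i}\in A_i^\circ\ \forall i}\mathcal I(\varrho)\ \le\ \liminf_{L\to\infty}\frac{\log p_L}L\ \le\ \limsup_{L\to\infty}\frac{\log p_L}L\ \le\ -\inf_{\varrho_{t_i}\in\overline{A_i}\ \forall i}\mathcal I(\varrho),$$
*where both infima are over paths starting at $\varrho_*$.*

*Proof.* Iterating (2) shows that $\mathbb Ep_L$ is the classical probability of the same history. The upper bound follows from (C1), Markov's inequality and Borel–Cantelli.

For the lower bound, fix a path of finite action with $\varrho_{t_i}\in A_i^\circ$. Let $\mathcal I_i$ be its action on $[t_{i-1},t_i]$, and put $a=\mathcal I(\varrho)+1$. We choose neighbourhoods $O_i$ of $\varrho_{t_i}$ backwards in time, with $O_i\subset A_i$ for $i\ge1$.

Given $O_i$, choose $F_i$ with bounded BV seminorm and values in $[-aL,0]$, equal to $0$ near $\varrho_{t_i}$ and to $-aL$ outside $O_i$. By (C2), there is a weak tilt for which the function $G_0$ of Theorem 2 satisfies
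$$\liminf G_0(\eta^L)/L\ge-\mathcal I_i-\varepsilon\qquad\text{whenever }\eta^L\to\varrho_{t_{i-1}}.$$
Since this holds for every such sequence, there is a neighbourhood $O_{i-1}$ on which $G_0\ge-L(\mathcal I_i+2\varepsilon)$ for all large $L$.

Let $q_i$ be the weight of $O_i$ in the unnormalized state after the first $i$ projections. For large $L$ we have $q_0=1$. Apply Theorem 2 on each time interval, conditionally on the past. Almost surely, for all large $L$,
$$q_i+e^{-aL}\ge q_{i-1}\,e^{-L(\mathcal I_i+3\varepsilon)}\qquad(1\le i\le m).$$
If $3m\varepsilon<1$, the terms $e^{-aL}$ are negligible. Since $p_L\ge q_m$, we get $\liminf L^{-1}\log p_L\ge-\mathcal I(\varrho)-3m\varepsilon$. Finally, take countable sequences of nearly optimal paths and of $\varepsilon\to0$. ∎
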